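\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}

\title{Explicit Parameterized Differential Equations\\ with Semisimple Galois Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maier proved by patching that split connected semisimple groups occur as parameterized Galois groups over $k((t))(x)$, where $k$ has characteristic zero. We give a short, direct proof by writing down a Fuchsian equation together with its parameterized Picard-Vessiot ring. The only consequence of semisimplicity that we use is that the Lie algebra is spanned by commutators, and $k((t))$ may be replaced by any field of characteristic zero with a nonzero derivation.
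\end{abstract}
\textit{2020 Mathematics Subject Classification.} 12H05, 20G15, 34M03, 34M15, 34M50.

\section*{Introduction}

If a linear differential equation depends on a parameter $t$, then its solutions can be differentiated with respect to $t$. The parameterized Galois theory of Cassidy and Singer \cite{CS} attaches to the equation a group that records the algebraic relations among the solutions and all these derivatives. As in any Galois theory, one would like to know which groups occur over a given field.

\medskip
Let $C$ be a field of characteristic zero with a nonzero derivation $\del_t$, the main example being $k((t))$. We equip $F=C(x)$ with $\del=d/dx$ and extend $\del_t$ by $\del_t(x)=0$. The parameterized Galois group of an equation $\del(y)=Ay$ with $A\in F^{n\times n}$ is a subgroup of $\GL_n$ cut out by $\del_t$-differential equations over $C$. Linear algebraic groups are the candidates whose defining equations involve no derivatives.

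\medskip
When $C$ is a universal differential field, the groups that occur are those with a finitely generated Kolchin-dense subgroup, by analytic results of Mitschi and Singer \cite{MS12} and of Dreyfus \cite{Dre}. Singer \cite{Sin} determined the linear algebraic groups with this property, which include the semisimple ones. He also asked for an algebraic proof that they occur, valid for smaller fields $C$. For $C=k((t))$, Maier \cite[Theorem 4.2]{Mai} realized all split connected semisimple groups. Her proof rests on patching over fields \cite{HH}, the parameterized Galois correspondence \cite{GGO}, the structure theory of split groups, and Cassidy's classification of Zariski-dense differential subgroups \cite{Cas}. She later removed the splitting hypothesis by combining patching with Galois descent \cite{Bac}.

\medskip
The proof given here needs none of these tools. It uses linear algebra and the first properties of an algebraic group and its Lie algebra, and it yields the following (Theorem \ref{result}).

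\begin{thm*}
Let $\Hcal\leq\GL_n$ be a connected linear algebraic group over $C$ whose Lie algebra satisfies $[\h,\h]=\h$. Then $\Hcal$ is the parameterized Galois group of an $n$-dimensional equation over $C(x)$. In particular, this holds for every connected semisimple group over $C=k((t))$, split or not.
\end{thm*}

For $C=k((t))$, take any basis $N_1,\dots,N_d$ of $\h$ with entries in $tk[[t]]$. Then the equation is
\[
\del(y)=\sum_{i=1}^{d}\Bigl(\frac{1}{x-i}+\frac{t}{x-d-i}\Bigr)N_i\,y .
\]
We let $\del$ act through this equation on the $\del_t$-coordinate ring of $\Hcal$ over $F$, and we have to show that this ring is $\del$-simple. A residue computation shows that every $\del$-ideal is defined over $C$ and is stable under each residue matrix separately. Commutators of the residues then act as partial derivatives, and these reduce any nonzero element of the ideal to one of order zero, where the claim is easy.

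\medskip
The residue computation is an algebraic form of a known degree argument for Fuchsian systems with small exponents; see Gontsov and Vyugin \cite[Lemmas 1 and 2, Remark 4]{GV}, who refine a theorem of Ilyashenko and Khovanskii. Mitschi and Singer \cite{MS96} realized semisimple groups in the theory without parameters by controlling invariant lines. The closest analogue of our Lemma \ref{descent}, and of the rescaling that secures its hypothesis, is Feng's argument for difference equations \cite[Theorem 2.5, Lemma 3.3]{Fen}. It is also standard to build a Picard-Vessiot ring on the coordinate ring of a group (see \cite{vdPS}) and to study differential coordinate rings through jets (see \cite{Bui}). Our contribution is to apply the degree argument to all jets at once, and to observe that the residues $N_i$ and $tN_i$ generate enough derivations to make Cassidy's classification unnecessary.

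\medskip
Section \ref{secdef} fixes the definitions. Section \ref{secdes} contains the residue computation and Section \ref{secgen} the commutator computation. They are combined in Section \ref{secmain}.

\section{Parameterized Picard-Vessiot rings}\label{secdef}

Throughout, $C$ and $F=C(x)$ are as in the introduction, $\overline C$ is an algebraic closure of $C$, and $t\in C$ is a fixed element with $\del_t(t)\neq0$. Such an element is transcendental over $\Q$. Rings are commutative, and tensor products are taken over $C$. A $\del_t\del$-ring is a ring with commuting derivations $\del_t$ and $\del$. We use the same notions as \cite[Section 1]{Mai}.

\begin{Def}
Let $A\in F^{n\times n}$. A \emph{parameterized Picard-Vessiot ring} (PPV-ring) for $\del(y)=Ay$ is a $\del_t\del$-ring extension $R$ of $F$ with the following properties.
\begin{enumerate}
\item There is a $Y\in\GL_n(R)$ with $\del(Y)=AY$ such that the entries of $Y$ and $\det(Y)^{-1}$ generate $R$ as a $\del_t$-$F$-algebra.
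\item $R$ is $\del$-simple: its only $\del$-stable ideals are $0$ and $R$.
\item The ring of $\del$-constants of $R$ is $C$.
\end{enumerate}
\end{Def}

\begin{Def}
The \emph{Galois group} $\Gal(A)$ with respect to $R$ is the functor on $\del_t$-$C$-algebras given by
\[
S\longmapsto \Aut^{\del_t\del}(R\otimes S/F\otimes S),
\]
where $\del$ is zero on $S$. It is regarded as a subgroup of $\GL_n$ through $\sigma\mapsto Y^{-1}\sigma(Y)$.
\end{Def}

To realize a linear algebraic group $\Hcal\leq\GL_n$ therefore means to find $A$, $R$ and $Y$ such that $\Gal(A)(S)=\Hcal(S)$ for every $\del_t$-$C$-algebra $S$.

\section{Descending invariant subspaces}\label{secdes}

The derivation $\del_t$ plays no role in this section.

\begin{lem}\label{descent}
Let $D_1,\dots,D_r$ be endomorphisms of a finite-dimensional $C$-vector space $V$. Suppose that the eigenvalues of $D_1,\dots,D_r$ and of $D_1+\dots+D_r$ lie in a $\Q$-subspace $\Lambda\subseteq\overline C$ with $1\notin\Lambda$. Let $M$ be an $F$-subspace of $F\otimes V$ that is stable under
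\[
\nabla=\frac{d}{dx}+\sum_{i=1}^r\frac{D_i}{x-i}.
\]
Then $M=F\otimes M_0$, where $M_0=M\cap V$, and $M_0$ is stable under every $D_i$.
\end{lem}

\begin{proof}
Suppose first that $M$ is a line. Choose a generator $w=w_0+\dots+w_ex^e$, with $w_j\in V$ and $w_e\neq0$, whose coordinates are polynomials without common factor. Write $\nabla w=cw$ with $c\in F$, and put $p=\prod_i(x-i)$. Then $pc\,w=p\,\nabla w$ is a polynomial vector of degree less than $r+e$. By the choice of $w$, it follows that $pc$ is a polynomial of degree less than $r$. Hence $c=\sum_i\lambda_i/(x-i)$ with $\lambda_i\in C$. In the equation $\nabla w=cw$, compare the residues at $x=i$ and the coefficients of $x^{e-1}$ at infinity:
\[
D_i\,w(i)=\lambda_i\,w(i),\qquad
\Bigl(\sum_i D_i\Bigr)w_e=\Bigl(\sum_i\lambda_i-e\Bigr)w_e .
\]
The vectors $w(i)$ and $w_e$ are nonzero, so all $\lambda_i$ and $\sum_i\lambda_i-e$ lie in $\Lambda$. Thus the integer $e$ lies in $\Lambda$, which forces $e=0$ and $w\in V$.

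Now let $\dim M=s\geq1$. Extend $\nabla$ and the $D_i$ to $s$-th exterior powers by the Leibniz rule. The new eigenvalues are sums of old ones, so they lie in $\Lambda$. By the first case, the $\nabla$-stable line $\bigwedge^sM$ is spanned by some $w\in\bigwedge^sV$. As $M$ is the kernel of the map $v\mapsto v\wedge w$, which is defined over $C$, we get $M=F\otimes M_0$.

Finally, for $v\in M_0$ we have $\sum_i D_i(v)/(x-i)=\nabla v\in F\otimes M_0$. Taking residues gives $D_i(v)\in M_0$.
\end{proof}

\section{Generating derivations of the differential coordinate ring}\label{secgen}

Let $\Hcal\leq\GL_n$ be a connected linear algebraic group over $C$ whose Lie algebra $\h\subseteq C^{n\times n}$ satisfies $[\h,\h]=\h$. This holds for all connected semisimple groups. We use the following basic facts in characteristic zero (see \cite{Mil}). The group $\Hcal$ is smooth and geometrically irreducible. It lies in $\SL_n$, because it is connected and the trace vanishes on $\h$. For a $C$-algebra $S$, a matrix $Z\in S^{n\times n}$ and $\eps^2=0$, we have
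\begin{equation}\label{lie}
1+\eps Z\in\Hcal(S[\eps])\iff Z\in S\otimes\h .
\end{equation}

Write $C[\Hcal]=C[X]/J$, where $X$ is an $n\times n$ matrix of variables. Let $B$ be the ring of $\del_t$-polynomials in $X$ over $C$, modulo the $\del_t$-ideal generated by $J$. Let $Y\in\Hcal(B)$ be the image of $X$. By construction, $B$ has the following universal property.
\begin{itemize}
\item[(U)] For every $\del_t$-$C$-algebra $S$ and every $g\in\Hcal(S)$, there is a unique homomorphism $B\to S$ of $\del_t$-$C$-algebras with $Y\mapsto g$.
\end{itemize}
Taking $g=1$ gives a homomorphism $\ev\colon B\to C$, so $B\neq0$. For $N\in\h$, we may also take $g=(1+\eps N)Y\in\Hcal(B[\eps])$, where $\del_t(\eps)=0$. The resulting homomorphism is $b\mapsto b+\eps D_N(b)$, where $D_N$ is the unique $C$-linear derivation of $B$ with
\[
D_N(Y)=NY,\qquad D_N\,\del_t=\del_t\,D_N .
\]
By uniqueness, $N\mapsto D_N$ is additive. It is not $C$-linear in general, and the difference between $D_{tN}$ and $tD_N$ is what we will exploit.

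\begin{lem}\label{finite}
$B$ is an increasing union of finite-dimensional $C$-subspaces $V_m$ that are stable under all $D_N$. The eigenvalues of $D_N$ on $V_m$ are sums of eigenvalues of $N$.
\end{lem}

\begin{proof}
Let $T_m$ be the span of the entries of $Y,\del_t(Y),\dots,\del_t^m(Y)$, with $T_{-1}=0$. Entrywise, we have
\[
D_N(\del_t^mY)=\del_t^m(NY)\equiv N\,\del_t^m(Y)\pmod{T_{m-1}}.
\]
So $D_N$ preserves each $T_m$, and $\chi(D_N)T_m\subseteq T_{m-1}$ for the characteristic polynomial $\chi$ of $N$. Hence the eigenvalues of $D_N$ on $T_m$ are eigenvalues of $N$. By the Leibniz rule, we can take for $V_m$ the span of all products of at most $m$ elements of $T_m$. (Empty products and empty sums are allowed.)
\end{proof}

\begin{prop}\label{simple}
Let $N_1,\dots,N_d$ be a basis of $\h$. If a nonzero ideal $I$ of $B$ is stable under $D_{N_i}$ and $D_{tN_i}$ for all $i$, then $I=B$.
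\end{prop}

\begin{proof}
Let $B_m\subseteq B$ be the $C$-algebra generated by the entries of $Y,\dots,\del_t^m(Y)$, and let $\pi\colon C[\Hcal]\to B_0$ be the surjection $X\mapsto Y$.

\medskip\noindent
\emph{Step 1. For all $m\geq1$ and $N\in\h$, there is a derivation $E$ of $B$ with}
\begin{equation}\label{E}
E(I)\subseteq I,\qquad E(B_{m-1})=0,\qquad E(\del_t^mY)=NY .
\end{equation}
Consider the Taylor homomorphism $B\to B[[\tau]]$, $b\mapsto\widehat b=\sum_j\del_t^j(b)\tau^j/j!$, and let derivations of $B$ act coefficientwise on $B[[\tau]]$. Let $L$ be the set of all $P\in C[[\tau]]^{n\times n}$ such that $D(\widehat Y)=P\widehat Y$ for some $C$-linear derivation $D$ of $B$ preserving $I$. This is a Lie algebra over $C$: if $D$ and $D'$ give $P$ and $P'$, then $[D',D]$ gives $[P,P']$. Since $D_N(\widehat Y)=\widehat N\widehat Y$, it contains
\[
\widehat{N_i}=N_i+O(\tau)\qquad\text{and}\qquad
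\widehat{tN_i}-t\widehat{N_i}=\del_t(t)\,\tau N_i+O(\tau^2).
\]
So for $m=0,1$ and every $N\in\h$, it contains an element $\tau^mN+O(\tau^{m+1})$. Because $[\h,\h]=\h$, taking commutators gives the same for all $m$, by induction. If $D$ is a derivation giving this element, then comparing the coefficients of $1,\tau,\dots,\tau^m$ shows that $E=D/m!$ satisfies \eqref{E}.

\medskip\noindent
\emph{Step 2. For all $m\geq1$, there are $z_1,\dots,z_d\in B_m$ and $W\in B_{m-1}^{n\times n}$ with}
\begin{equation}\label{z}
\del_t^m(Y)=W+\sum_{i=1}^d z_iN_iY .
\end{equation}
It suffices to treat $m=1$, as the other cases follow by applying $\del_t$. Since $\Hcal$ is smooth and affine, $\del_t$ extends from $C$ to a derivation $\delta$ of $C[\Hcal]$. (Make $C[\Hcal][\eps]$ a $C$-algebra by $c\mapsto c+\eps\del_t(c)$, and use smoothness to lift the identity of $C[\Hcal]$ to $f\mapsto f+\eps\delta(f)$.) Put $W=\pi(\delta X)$. The derivation $\del_t\pi-\pi\delta\colon C[\Hcal]\to B_1$ is $C$-linear, so it defines a point $Y+\eps(\del_t(Y)-W)$ of $\Hcal(B_1[\eps])$. Multiplying this point by $Y^{-1}$ and using \eqref{lie}, we get $(\del_t(Y)-W)Y^{-1}\in B_1\otimes\h$, as required.

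\medskip\noindent
\emph{Step 3. We have $I\cap B_0\neq0$.}
Let $0\neq f\in I\cap B_m$ with $m\geq1$. By \eqref{z}, we can write $f$ as a polynomial in $z_1,\dots,z_d$ over $B_{m-1}$. Let $b\,z_1^{a_1}\cdots z_d^{a_d}$ be a term of largest total degree among those with nonzero coefficient $b$. Choose $E_i$ as in \eqref{E} for $N=N_i$. Applying $E_i$ to \eqref{z} gives $N_i=\sum_jE_i(z_j)N_j$. Hence $E_i$ acts on polynomial expressions over $B_{m-1}$ as $\del/\del z_i$, and
\[
E_1^{a_1}\cdots E_d^{a_d}(f)=a_1!\cdots a_d!\;b
\]
is a nonzero element of $I\cap B_{m-1}$. Repeating this proves the claim.

\medskip\noindent
\emph{Step 4. We have $1\in I$.}
The ideal $I_0=\pi^{-1}(I)$ of $C[\Hcal]$ is nonzero by Step 3. It is stable under the invariant vector fields $\xi_i\colon X\mapsto N_iX$, since $\pi\xi_i=D_{N_i}\pi$. Suppose that $I_0$ has a zero $h\in\Hcal(\overline C)$, and choose $f\in I_0$ vanishing to the least order at $h$. This order is positive, and it is finite because $\Hcal_{\overline C}$ is integral. The $\xi_i$ span the tangent space at the smooth point $h$ and the characteristic is zero, so some $\xi_i(f)$ vanishes to smaller order. This is a contradiction, and the Nullstellensatz gives $1\in I_0$.
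\end{proof}

\section{Realizing semisimple groups as parameterized Galois groups}\label{secmain}

\begin{thm}\label{result}
Let $C$ be a field of characteristic zero with a nonzero derivation $\del_t$, for example $k((t))$. Let $\Hcal\leq\GL_n$ be a connected linear algebraic group over $C$ that is semisimple or, more generally, satisfies $[\h,\h]=\h$. Then there are an $A\in C(x)^{n\times n}$ and a PPV-ring for $\del(y)=Ay$ such that $\Gal(A)=\Hcal$.
\end{thm}

\begin{proof}
\emph{The equation and the ring.}
Choose a basis $N_1,\dots,N_d$ of $\h$ and put $N_{d+i}=tN_i$ for $1\leq i\leq d$. Let $\Lambda\subseteq\overline C$ be the $\Q$-span of the eigenvalues of $N_1,\dots,N_{2d}$ and of $N_1+\dots+N_{2d}$. As $C$ has infinite dimension over $\Q$, there is a $c\in C\setminus\Lambda$. After dividing all $N_i$ by $c$, we may assume that $1\notin\Lambda$. With $B$ and $Y$ as in Section \ref{secgen}, set
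\[
A=\sum_{i=1}^{2d}\frac{N_i}{x-i},\qquad R=F\otimes B,\qquad
\del=\frac{d}{dx}\otimes1+\sum_{i=1}^{2d}\frac{1}{x-i}\otimes D_{N_i}.
\]
The ring $R$ is a tensor product of $\del_t$-$C$-algebras, so it carries $\del_t$. The derivation $\del$ commutes with $\del_t$, because $d/dx$ and the $D_{N_i}$ do and $\del_t(x-i)=0$. Moreover, $\del(Y)=AY$, and the entries of $Y$ generate $R$ as a $\del_t$-$F$-algebra.

\medskip\noindent
\emph{$R$ is a PPV-ring.}
By Lemma \ref{finite} and the additivity of $N\mapsto D_N$, Lemma \ref{descent} applies to the $D_{N_i}$ on each $V_m$. Taking the union over $m$, we see that every $\del$-stable $F$-subspace $M\subseteq R$ equals $F\otimes(M\cap B)$, and that $M\cap B$ is stable under all $D_{N_i}$. If $M$ is a nonzero ideal, then Proposition \ref{simple} gives $M\cap B=B$. Hence $R$ is $\del$-simple.

Next let $0\neq u\in R$ with $\del(u)=0$, and take $M=Fu$. Then $u=f\otimes b$ with $f\in F$, $b\in B$ and $D_{N_i}(b)=\lambda_ib$ for some $\lambda_i\in\Lambda\cap C$. The equation $\del(u)=0$ reads $\del(f)/f=-\sum_i\lambda_i/(x-i)$. The residues of $\del(f)/f$ are integers, so all $\lambda_i$ vanish and $f\in C$. Thus $u\in B$. The $\del$-constant $u-\ev(u)$ generates a $\del$-stable ideal contained in the kernel of $1\otimes\ev\colon R\to F$. This ideal is zero by simplicity, so $u=\ev(u)\in C$.

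\medskip\noindent
\emph{The Galois group.}
Let $S$ be a $\del_t$-$C$-algebra. Expanding in a $C$-basis of $S$ shows that the ring of $\del$-constants of $R\otimes S$ is $S$. An automorphism $\sigma\in\Gal(A)(S)$ is determined by $g=Y^{-1}\sigma(Y)$. Both $Y$ and $\sigma(Y)$ lie in $\Hcal(R\otimes S)$ and solve $\del(y)=Ay$. Hence $\del(g)=0$ and $g\in\Hcal(S)$.

Conversely, let $g\in\Hcal(S)$. By (U), there is a unique $\del_t$-endomorphism $\sigma_g$ of the $(F\otimes S)$-algebra $R\otimes S$ with $\sigma_g(Y)=Yg$. Its inverse is $\sigma_{g^{-1}}$. Since $\del(Yg)=AYg$, it commutes with $\del$ on the entries of $Y$. These generate $R\otimes S$ as a $\del_t$-algebra over $F\otimes S$, so it commutes with $\del$ everywhere. Therefore $\Gal(A)(S)=\Hcal(S)$.
\end{proof}

\begin{rem}
Let $C=k((t))$ and choose the $N_i$ with entries in $tk[[t]]$. Then every element of $t^{-1}\Lambda$ is integral over $k[[t]]$, so $1\notin\Lambda$ and no rescaling is needed. This gives the equation displayed in the introduction.
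\end{rem}

\begin{rem}
For a connected group, the condition $[\h,\h]=\h$ says that $\Hcal_{\overline C}$ has no quotient isomorphic to $\mathbb G_a$ or $\mathbb G_m$. For differentially closed $C$, this condition is necessary by \cite[Theorem 1.1]{Sin}. In the case of connected groups and one parameter, Theorem \ref{result} supplies the algebraic proof of sufficiency asked for at the end of \cite[Section 3]{Sin}.
\end{rem}

\end{document}
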